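# Symplectic manifolds without nondegenerate integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symington asked which symplectic four-manifolds admit a Lagrangian fibration with topologically stable nondegenerate singularities, hyperbolic ones included. We prove that not all do, and give obstructions in every dimension at least four. Compact ball quotients admit no such fibration, for any symplectic form. A linear symplectic torus admits one exactly when it has a rational Lagrangian subspace. A very general symplectic K3 surface admits none. The last result rests on a formula for the Todd genus in terms of the base.

## 1. Introduction

Question 4.4 of Symington [Sy] asks:

> What symplectic four-manifolds admit Lagrangian fibrations with topologically stable non-degenerate singularities?

The following was known.

- With no condition on the singularities, every symplectic manifold carries a smooth integrable system (Fomenko [Fo]).
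- If hyperbolic singularities are forbidden, the closed four-manifolds that occur form a short list (Leung–Symington [LS]). Smith [Sm] had earlier found obstructions for a restricted class of torus fibrations.
- If hyperbolic singularities are allowed, many more manifolds occur, including all products of closed oriented surfaces. Zung [Z1, Z2] classified the singular fibres and the fibrations over a given base.

The classical obstructions to integrability of Kozlov, Taimanov and Fomenko concern a prescribed Hamiltonian or energy level. To my knowledge, no closed symplectic manifold was known to be excluded once hyperbolic singularities are allowed. The results below give such examples. Definitions are in §2, and $M$ is always closed and connected.

**Theorem A.** *Let $(M^{2n},\omega)$ carry a nondegenerate Lagrangian fibration that is either topologically stable or real analytic. If $M$ has positive simplicial volume, then $\pi_1(M)$ contains $n$ pairwise commuting non-amenable subgroups.*

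**Corollary.** *Let $n\ge2$.*

1. *A closed negatively curved $2n$-manifold carries no such fibration, for any symplectic form. This applies to all compact quotients of the complex $n$-ball.*
2. *A closed locally symmetric space of noncompact type that carries such a fibration is finitely covered by a product of surfaces.*

The next two obstructions depend on the symplectic form.

**Theorem B.** *If $(T^{2n},\omega)$ carries a topologically stable nondegenerate Lagrangian fibration, then $H_1(T^{2n};\mathbb Q)$ contains an $n$-dimensional subspace isotropic for $[\omega]$. For linear forms the converse holds.*

**Theorem C.** *Let $(M^4,\omega)$ have $c_1=0$, $b_1=0$ and $b^+=3$, as a symplectic K3 surface does. Put $\Lambda_\omega=\{a\in H_2(M;\mathbb Q):\omega(a)=0\}$. If $M$ carries a topologically stable nondegenerate Lagrangian fibration, then $M$ contains a Lagrangian torus with nonzero rational homology class, or $\Lambda_\omega$ contains a positive definite plane.*

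*In particular there is no such fibration when $\Lambda_\omega=0$, which holds for $[\omega]$ outside countably many hyperplanes.*

Thus there are simply connected examples. Both alternatives in Theorem C are needed: §7 gives a K3 surface that has such a fibration but no homologically essential Lagrangian torus. The proof uses a general formula for the Todd genus, Theorem D in §6.

We do not classify all four-manifolds that admit such fibrations. We also leave open whether analytic systems with degenerate singularities always exist.

## 2. Definitions and known facts

Following [Z2], a *Lagrangian fibration* of $(M^{2n},\omega)$ is a partition into compact connected sets, called fibres, with the following property. On a saturated neighbourhood of each fibre, the fibres are the components of the level sets of a smooth map $F$ to $\mathbb R^n$ whose components Poisson commute. An integrable system $F:M\to\mathbb R^n$ is a special case. Write $\pi:M\to B$ for the map to the space of fibres.

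The fibration is *nondegenerate* if all critical points of these maps $F$ are nondegenerate in the usual sense [Z1, Def. 2.1]. We use the Vey–Eliasson normal form [Z1, Thm. 2.5], which Symington builds into the definition. Near each point the fibration is that of a standard map $q$. The components of $q$ are linear functions, $k_e$ elliptic blocks $x^2+y^2$, $k_h$ hyperbolic blocks $xy$, and $k_f$ focus-focus pairs. In the analytic case $F=\Phi\circ q$ in analytic Darboux coordinates, with $\Phi$ an analytic local diffeomorphism [KO, §1.2].

A *saddle point* is a point with $k_h=n$, and a *saddle fibre* is a fibre containing one. There are finitely many. We use three standard facts (see [Z1, §§2–4]).

**(F1)** $B$ is compact and metrizable, and $\dim B\le n$. For the last claim, $F$ locally induces a map from $B$ to $\mathbb R^n$ with totally disconnected fibres, and such maps cannot lower the dimension of a compactum.

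**(F2)** The function $k_h+k_f$ is upper semicontinuous. On a fibre, the components of its level sets are orbits of the $\mathbb R^n$-action. Each orbit is a submanifold diffeomorphic to some $T^a\times\mathbb R^b$.

**(F3)** The class $[\omega]$ vanishes near each fibre.

A fibre is *topologically stable*, or simply *stable*, if the set of critical values of $F$ near it is diffeomorphic to that of the standard map at a point of minimal rank. This is also called the non-splitting condition [BF, Ch. 9]. The fibration is stable if all its fibres are.

An *atom* is a compact connected oriented surface that is a regular neighbourhood of a saddle level of a Morse function, fibred by the components of the level sets.

**Zung's theorem** ([Z1, Thm. 7.3], [BF, Ch. 9]). *A stable fibre has a neighbourhood fibrewise homeomorphic to $(W_1\times\dots\times W_s)/G$. Each $W_i$ is a regular annulus, an elliptic disc, an atom, or a neighbourhood of a focus-focus fibre. The finite group $G$ acts freely and factorwise, preserving the fibration and orientation of each factor and acting trivially on elliptic discs.*

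We call this a *model*. In a model, $k_h$ is the number of atom coordinates that are critical points, since it can be read from the local homology of the fibre.

The *group* of a connected set $P\subset M$ means the image of $\pi_1(P)$ in $\pi_1(M)$. A locally closed ANR in $M$ has an open neighbourhood with the same group. This applies to all the pieces of fibres considered below.

## 3. A covering lemma

**Lemma 1.** *Let $\pi:M\to B$ be a continuous map from a closed manifold to a compact metric space of dimension at most $n$. Let $h:M\to\{0,\dots,m\}$ be upper semicontinuous. For each $k$, let $\mathcal O_k$ be a family of open sets. Suppose every compact connected subset of $\{h=k\}$ that lies in one fibre is contained in a member of $\mathcal O_k$.*

*Then $M$ has a finite cover by connected open sets $U$, with levels $k(U)\in\{0,\dots,m\}$, such that:*

1. *$U$ lies in a member of $\mathcal O_{k(U)}$;*
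2. *if distinct members $U_0,\dots,U_p$ have a common point, then $p\le n+\max_i k(U_i)$.*

*Proof.* Let $d_k$ be the distance to the closed set $\{h\ge k\}$, taken to be infinite if that set is empty. Given $k$ and $\delta>0$, there is $\varepsilon>0$ such that every connected set $C$ with
$$d_k|_C\le\varepsilon,\qquad d_{k+1}|_C\ge\delta,\qquad \operatorname{diam}\pi(C)\le\varepsilon$$
lies in a member of $\mathcal O_k$. Otherwise, take a Hausdorff limit of the closures of counterexamples as $\varepsilon\to0$. The limit is a compact connected subset of $\{h=k\}$ in one fibre. It therefore lies in a member of $\mathcal O_k$, and so do the nearby counterexamples, a contradiction.

Put $\varepsilon_{m+1}=1$ and choose $\varepsilon_m,\dots,\varepsilon_0$ in turn, with $\varepsilon_k$ corresponding to $\delta=\varepsilon_{k+1}/2$. Choose a map $\phi:B\to K$ to a finite complex of dimension at most $n$ such that preimages of open vertex stars have diameter at most $\min\varepsilon_k$. Set
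$$r_k=\min(1,d_k/\varepsilon_k),\qquad \Psi=(\phi\pi,r_1,\dots,r_m):M\to K\times[0,1]^m.$$

Triangulate the target linearly so that each $P_k=K\times[0,1]^k\times\{1\}^{m-k}$ is a full subcomplex. Take the triangulation so fine that each open vertex star projects into an open vertex star of $K$, and each $r_k$ varies on it by less than $1/2$.

The level of a vertex $v$ is the least $k$ with $v\in P_k$. On its open star we have $r_k<1$ if $k\ge1$, and $r_{k+1}>1/2$ if $k<m$. Hence each component of the preimage of this star lies in a member of $\mathcal O_k$. Take a finite subcover by such components.

If $p+1$ of them meet and all have level at most $k$, their vertices are distinct and span a simplex of $P_k$. So $p\le n+k$. ∎

## 4. Simplicial volume

### Proof of Theorem A when all saddle fibres are stable

Suppose $\pi_1(M)$ does not contain $n$ pairwise commuting non-amenable subgroups. Choose disjoint open model neighbourhoods $N=(V_1\times\dots\times V_n)/G$ of the saddle fibres. The images of the groups $\pi_1(V_i)$ in $\pi_1(M)$ commute pairwise. So for each $N$ one of them is amenable, and we number the factors so that it is the first.

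Outside these neighbourhoods put $h=k_h+k_f$. Inside $N$, let $h$ be the number of indices $i\ge2$ for which the $i$-th coordinate is a critical point. We have lowered an upper semicontinuous function on an open set to another one, so $h$ is upper semicontinuous. Moreover $h\le n-1$.

Consider a component of a level set of $h$ in a fibre. Outside the neighbourhoods it is an orbit, by (F2), so its group is abelian. Inside $N$ it is finitely covered by $L\times O_2\times\dots\times O_n$, where $L$ is a fibre of $V_1$ and each $O_i$ is a point, an open arc or a circle. Up to finite index, its group is generated by an amenable group and cyclic groups, all commuting with one another. So it is amenable.

Apply Lemma 1 with $m=n-1$, taking each $\mathcal O_k$ to be the family of connected open sets with amenable group. We obtain an amenable open cover of multiplicity at most $2n$. By Gromov's vanishing theorem [Gr, §3.1], a closed oriented $2n$-manifold with such a cover has simplicial volume zero. ∎

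This argument uses stability only at saddle fibres, and its conclusion is topological. The analytic case therefore follows from the next proposition.

**Proposition 2.** *Let $Z$ be a saddle fibre of a real analytic nondegenerate fibration. The symplectic form and the fibration can be changed smoothly in an arbitrarily small neighbourhood of $Z$ so that the fibration remains nondegenerate and all its saddle fibres in that neighbourhood are stable.*

*Proof.* Assume $F(Z)=0$. By [Z1, Prop. 3.5], $k_e=k_f=0$ on $Z$. Each hyperbolic block in Vey's normal form equals $a(F)$ for an analytic germ $a$ at $0$. The branch $\{x=y=0\}$ of the critical set determines $a$ up to sign, because $\sqrt{-1}\,a(F)$ generates a circle action fixing that branch in the complexification (see [KO, §1.2]).

Thus the critical set near $Z$ is a normal crossing union of finitely many codimension-two submanifolds $H_j$, each with a germ $a_j$. Along $H_j$ there are Darboux charts $(z,x,y)\in\mathbb R^{2n-2}\times\mathbb R^2$ in which
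$$H_j=\{x=y=0\},\qquad a_j(F)=xy,\qquad F=F(z,xy).$$
The critical values from $H_j$ lie on the *wall* $\{a_j=0\}$. We show how to move one wall.

The transition maps between these charts preserve $xy$ and commute with its flow. By analyticity they have the form
$$(z,x,y)\mapsto\big(\psi(z,t),\,u(z,t)\,x,\,y/u(z,t)\big),\qquad t=xy.$$
So the coordinates $(z,t)$ glue to a germ of manifold $Q\supset H_j$ on which $F$ is defined, and the functions $u$ define a real line bundle $L\to Q$. A neighbourhood of $H_j$ in $M$ is the hypersurface $X_0=\{xy=t\}$ in $L\oplus L^{-1}$. Write $\omega=\omega_z+dx\wedge dy$, and choose dual metrics $\|x\|=e^v|x|$ and $\|y\|=e^{-v}|y|$.

Let $\varphi=\varphi(F)$ be a cut-off with small support, equal to $1$ over a ball $D$ about $0$. For small $\varepsilon$ put
$$X_\varepsilon=\{xy=t-\varepsilon\varphi\},\qquad \omega_\varepsilon=\omega_z+dx\wedge dy-\varepsilon\,dv\wedge d\varphi.$$
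Under a transition map, $dx\wedge dy$ changes by $d\log|u|\wedge d(xy)$, the form $\omega_z$ changes by $-d\log|u|\wedge dt$, and $v$ changes by $-\log|u|$. These changes cancel on $X_\varepsilon$, so $\omega_\varepsilon$ is a well-defined closed form. It vanishes on the fibres of $F$, because in a chart a fibre is the product of an isotropic level set of $F(\cdot,t)$ with a curve.

Where $x\ne0$, identify $X_\varepsilon$ with $X_0$ by the coordinates $(z,t,x)$. Where $y\ne0$, use $(z,t,y)$. Under these identifications, respectively,
$$\omega_\varepsilon=\omega-\varepsilon\,d\log\|x\|\wedge d\varphi,\qquad \omega_\varepsilon=\omega+\varepsilon\,d\log\|y\|\wedge d\varphi .$$

Fix a tube $\{\|x\|,\|y\|<r\}$, and take the support of $\varphi$ so small that $|t|\ll r^2$ on it. There the collars $\{\|x\|>r/2\}$ and $\{\|y\|>r/2\}$ are disjoint. Replace the tube in $X_0$ by the tube in $X_\varepsilon$. Glue by the two identifications on the collars, and by the identity off the support of $\varphi$. On the collars, interpolate from $\omega_\varepsilon$ to $\omega$ by cutting off the functions $\log\|x\|$ and $\log\|y\|$. The correction terms are closed and are multiples of $d\varphi$, so the fibres remain isotropic.

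For small $\varepsilon$ the result is a symplectic manifold diffeomorphic to $M$. In each Vey chart $F$ is still a local diffeomorphism composed with the standard map, so the fibration is nondegenerate. Its saddle points are close to the old ones and lie over $D$. Over $D$ the new system is analytic, with local expression $F(z,xy+\varepsilon)$. The $j$-th wall has moved to $\{a_j=\varepsilon\}$ and the other walls are unchanged.

Do this for every $j$, using nested cut-offs fixed in advance. By Sard's theorem we may choose the small constants $\varepsilon_j$ so that no $n+1$ of the walls $\{a_j=\varepsilon_j\}$ meet. A saddle fibre then meets only the $n$ submanifolds $H_j$ that pass through any one of its saddle points. Hence it is stable. ∎

### Proof of the Corollary

(1) A closed negatively curved manifold has positive simplicial volume [Gr]. In its fundamental group, centralizers of nontrivial elements are cyclic. So there are no two commuting non-amenable subgroups.

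(2) Write $M=\Gamma\backslash X$. Its simplicial volume is positive [LSc]. Passing to finite index, we obtain commuting non-amenable subgroups $K_1,\dots,K_n$ of a lattice $\Gamma\subset\operatorname{Isom}^0(X)$. They are discrete, so their Zariski closures are non-amenable Lie groups. The Lie algebras of these closures contain $n$ commuting copies of $\mathfrak{sl}_2(\mathbb R)$. Hence $\operatorname{rank}X\ge n$.

The root decomposition gives $\dim X\ge2\operatorname{rank}X$, with equality only for a product of hyperbolic planes. So $\Gamma\subset PSL_2(\mathbb R)^n$. Each $K_i$ has non-amenable projection to some factor. That projection has trivial centralizer, so the other $K_j$ project trivially to this factor. After renumbering, $K_i$ therefore lies in the $i$-th factor. A lattice meeting every factor nontrivially is virtually a product of lattices in the factors [Ra, Ch. V]. ∎

## 5. Tori: proof of Theorem B

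For a linear form, a rational Lagrangian subspace gives a fibration by parallel tori. This proves the converse.

Now let $M=T^{2n}$ have a stable nondegenerate fibration. Let $k\le n$ be the largest dimension of an isotropic subspace of $H_1(M;\mathbb Q)$.

In a model, let $A_i\subset H_1(M;\mathbb Q)$ be the image of $H_1(W_i;\mathbb Q)$. Two loops in different factors span a torus, on which $[\omega]$ vanishes by (F3). So the $A_i$ are pairwise orthogonal. Call $W_i$ *large* if $A_i$ is not isotropic. Only atoms can be large, since the other factors have $b_1\le1$.

Let $h(x)$ be the number of large factors in which the coordinate of $x$ is a critical point. This does not depend on the model. Indeed, take a nearby point whose $i$-th coordinate is that critical point and whose other coordinates lie on regular fibres. The homology of the fibre through it has non-isotropic image exactly when $W_i$ is large. So largeness is an intrinsic property of each hyperbolic branch of the critical set at $x$. The description in models shows that $h$ is upper semicontinuous.

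Consider the model of a given fibre. Suppose it has $t$ large factors, and let $A$ be the sum of the remaining $A_i$. For each large factor choose $a_i,b_i\in A_i$ with $[\omega](a_i,b_i)\ne0$. The span of $A$ and the $a_i$ is isotropic. Pairing with the $b_i$ shows that it has dimension $\dim A+t$. Thus $\dim A+t\le k$, and in particular $h\le k$.

A component of $\{h=j\}$ in this fibre has $j\le t$. Its lifts to the product project to a point or an open arc in each large factor. So its group has rank at most $\dim A\le k-j$.

Apply Lemma 1, with $\mathcal O_j$ the family of connected open sets whose group has rank at most $k-j$. Lift the cover to $\widetilde M$, taking components of preimages, and let $\mathcal N$ be the nerve. The group $\Gamma=\mathbb Z^{2n}$ acts on $\mathcal N$. The vertices of a simplex lie in distinct orbits, so its stabilizer fixes each of them. By Lemma 1, the stabilizer $\Gamma_\sigma$ of a $p$-simplex $\sigma$ has rank at most $n+k-p$. The spectral sequence
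$$E^1_{pq}=\bigoplus_{\sigma\in\mathcal N_p/\Gamma}H_q(\Gamma_\sigma;\mathbb Q)\ \Longrightarrow\ H_{p+q}(\mathcal N\times_\Gamma E\Gamma;\mathbb Q)$$
therefore vanishes in total degree greater than $n+k$.

A partition of unity gives an equivariant map $\widetilde M\to\mathcal N$. So the homotopy equivalence $M\to B\Gamma$ factors through $\mathcal N\times_\Gamma E\Gamma$. Since $H_{2n}(M)\ne0$, we get $2n\le n+k$, that is, $k=n$. ∎

## 6. The Todd genus in dimension four

From now on $n=2$, the fibration is stable and nondegenerate, and cohomology has rational coefficients.

### Decomposition of $M$

The fibres containing a point with $k_h>0$ form a finite graph $\Delta\subset B$. Its vertices are the fibres containing a hyperbolic-hyperbolic (hh) or elliptic-hyperbolic (eh) point, together with one auxiliary vertex on each remaining circle component. A thin neighbourhood of $\pi^{-1}(\Delta)$ is a union of edge pieces and vertex pieces.

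*Edges.* Near the fibres over an edge $e$ there is a locally free Hamiltonian circle action preserving each fibre [Z1, Thm. 4.1]. Its Hamiltonian is a coordinate along $e$. We call its level sets *slices*. They are copies of a Seifert manifold $P_e\to S_e$, where the reduced space $S_e$ is a compact oriented surface with boundary, of genus $g_e$. The edge piece is $N_e=P_e\times I$. Write $c_e$ for the class of a generic orbit.

*Vertices.* The piece $N_v$ is $(V_1\times V_2)/G$ at an hh vertex, $V\times D^2$ at an eh vertex, and $P_e\times I$ at an auxiliary vertex. At an hh vertex the adjacent slices are quotients of $V_1\times c$ or $c\times V_2$, with $c$ a boundary circle. Atoms have negative Euler characteristic, so the Seifert fibration of a slice is unique up to isotopy. We may therefore identify the orbits with the circles of the vertex models.

*Chambers.* The rest of $M$ lies over finitely many compact connected surfaces $C$, over which the fibration is almost toric. The boundary of $C$ consists of elliptic sides and a part $\partial_hC$ running parallel to $\Delta$. Let $k_{ee},k_{eh},k_{hh}$ count the corners of $C$ of each type, and let $f$ count the focus-focus points over $C$.

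Put $\mathcal R=R^1\pi_*\mathbb Q$, and let $\mathcal G\subset\mathcal R$ be the subsheaf of sections supported on $\Delta$. Along $e$, its stalk consists of the classes on $P_e$ that vanish on the boundary tori. This is $H^1$ of the closed surface obtained by capping $S_e$, so it has dimension $2g_e$. Write $2q_v$ for the dimension of the stalk at $v$. At eh and auxiliary vertices, $q_v=g_e$.

At an hh vertex, cap each $V_i$ to a closed surface $\Sigma_i$ and put $X_v=(\Sigma_1\times\Sigma_2)/G$. By the Künneth formula, $b_1(X_v)=2q_v$. Also $H^2(X_v)$ is the sum of a hyperbolic plane and $(H^1\Sigma_1\otimes H^1\Sigma_2)^G$, and the second summand is the nondegenerate part of the intersection form of $N_v$. Choosing $G$-invariant complex structures gives
$$b^+(N_v)=2p_v,\qquad b^+(X_v)=1+2p_v,$$
where $p_v$ is the geometric genus of $X_v$. At the other vertices put $p_v=0$.

**Theorem D.** *For every stable nondegenerate Lagrangian fibration of a closed four-manifold,*
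$$\frac{\chi(M)+\sigma(M)}4=\chi(B)-\frac12\chi(B;\mathcal G)+\sum_v p_v .$$

For a chamber $C$, form a closed orbifold $M_C$ from $\pi^{-1}(C)$ by collapsing the circles $c_e$ over each side parallel to an edge $e$.

**Lemma 3.** $\sigma(M_C)=4\chi(C)-k_{ee}-k_{eh}-k_{hh}-f$.

*Proof.* All terms double on passing to the orientation cover, so assume $C$ is oriented.

*Step 1: a topological identity.* Consider any genus-one Lefschetz fibration over a compact oriented surface, with $f$ critical points and essential vanishing cycles. Let $\mathcal H$ be the plane bundle $H_1(\text{fibre};\mathbb R)$, extended over critical values so that the vanishing cycle gives a nonvanishing local section. Orient $\mathcal H$ by the convention that identifies it with the cotangent bundle of the base in the almost toric case.

Collapse circles over the boundary along a piecewise parallel rational line field in $\mathcal H$ with $k$ jumps. At each jump, join the two lines by a positive rotation through less than $\pi$. Let $w\in\frac12\mathbb Z$ be the Euler number of $\mathcal H$ relative to the resulting line field. We claim
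$$\sigma=4w-k-f.\tag{1}$$

For a closed base this is the standard pair of identities $\sigma=-2f/3$ and $w=f/12$ for elliptic fibrations (see [Ma]). Every oriented torus bundle over a circle bounds a Lefschetz fibration of the above kind. So, by Novikov additivity, the defect $\sigma-4w+k+f$ is a sum of terms, one for each boundary circle, each depending only on a collar of that circle.

The following local operations [Sy, §§5.4, 6.1] preserve $w$ and the defect:

- toric resolution of a corner, where each new sphere changes $(\sigma,k)$ by $(-1,+1)$;
- a nodal trade, which changes $(k,f)$ by $(-1,+1)$;
- an almost toric blow-up, which changes $(\sigma,f)$ by $(-1,+1)$.

The first two remove all corners. The collar is then determined by its monodromy $\pm\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)$, and the third operation changes $j$ by one. So each boundary term depends only on the sign. An annulus with monodromy $\pm I$ and a parallel line field has $\sigma=w=k=f=0$. Hence both possible terms vanish, which proves (1).

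*Step 2: computing $w$ for a chamber.* Here $\mathcal H=T^*C$ and $k=k_{ee}+k_{hh}$. Compare the collapsing line with the conormal line of $\partial C$, whose relative Euler number is $\chi(C)$.

The two lines agree on elliptic sides and turn together at ee corners. On a side parallel to $e$ they are transverse, because the Hamiltonian of the circle action is a coordinate along $e$. At an eh corner that action is the elliptic rotation. So the collapsing line is constant there, while the conormal makes a quarter turn.

At an hh corner, choose $F$ so that its critical values form the coordinate cross and $C=\{F_1,F_2\ge\varepsilon\}$. A loop in the corner torus corresponds to the covector $\tau_1dF_1+\tau_2dF_2$, where $\tau$ is the time the $\mathbb R^2$-action takes to traverse it. The class collapsed along $F_2=\varepsilon$ is represented by a loop following a cycle of separatrices of the Hamiltonian field of $F_1$.

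By the normal form, each passage near a saddle point contributes $|\log\varepsilon|\,\big((\lambda,0)+o(1)\big)$ to $\tau$, with $\lambda>0$. The rest of the loop contributes $O(1)$. So this covector tends in direction to $dF_1$ as $\varepsilon\to0$. Likewise the other tends to $dF_2$. Thus the collapsing line and the conormal both make a quarter turn at this corner.

It follows that $w=\chi(C)-k_{eh}/4$. Substituting in (1) proves the lemma. ∎

*Proof of Theorem D.* Let $\overline P_e$ be the mapping cylinder of $P_e\to S_e$, which is a rational homology manifold. Attach $\overline P_e\times I$ to $M\times[0,1]$ along $N_e\times\{1\}$ for every $e$. The upper boundary of this cobordism is a union, along closed three-manifolds, of the following pieces:

- for each hh vertex, $X_v$ minus cones on rational homology spheres;
- for each other vertex, $V\times S^2$ or two copies of $\overline P_e$ glued along $P_e$, both of signature zero;
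- for each chamber, $M_C$ minus cones on rational homology spheres and copies of $S^1\times D^3$.

Cobordism invariance and Novikov additivity give
$$\sigma(M)=\sum_v\sigma_v+\sum_C\sigma(M_C),\tag{2}$$
where $\sigma_v=\sigma(X_v)$ at hh vertices and $\sigma_v=0$ otherwise. Also
$$\chi(M)=\sum_v\chi(N_v)+\sum_C(k_{ee}+f).\tag{3}$$

Let $k_v$ be the number of chamber corners at $v$, and let $e\ni v$ range over the edge-ends at $v$. At an hh vertex,
$$\chi(X_v)=\chi(N_v)+\sum_{e\ni v}\chi(S_e)+k_v.$$
The surfaces $S_e$ in this sum have $2k_v$ boundary circles in total, and $\chi(X_v)+\sigma_v=4(1-q_v+p_v)$. Therefore
$$\chi(N_v)+\sigma_v=4(1-q_v+p_v)-\sum_{e\ni v}(2-2g_e)+k_v.\tag{4}$$
At an eh vertex $\chi(N_v)=2-2g_e-k_v$, so (4) holds with last term $-k_v$. At an auxiliary vertex it holds with last term $0$.

Adding (2) and (3), and using (4) and Lemma 3, we obtain
$$\frac{\chi(M)+\sigma(M)}4=\sum_v(1-q_v+p_v)-\sum_e(1-g_e)+\sum_C\Big(\chi(C)-\frac{k_{eh}}2\Big).$$
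Now $\chi(C)-k_{eh}/2=\chi(C,\partial_hC)$. The theorem follows from
$$\chi(B)=\chi(\Delta)+\sum_C\chi(C,\partial_hC),\qquad \chi(B;\mathcal G)=2\sum_vq_v-2\sum_eg_e.\qquad∎$$

## 7. K3 surfaces: proof of Theorem C

Let $M$ be as in Theorem C, so that $(\chi+\sigma)/4=2$. The idea of constraining Luttinger surgeries by the Betti number bounds for symplectic Calabi–Yau surfaces is due to Ho and Li [HL]. We use it in the following form.

**Lemma 4.** *Let $T_1,\dots,T_r\subset M$ be disjoint Lagrangian tori, with $r\ge0$. There is no nonzero class $\eta\in H^1(M\setminus\bigcup T_i)$ that restricts nontrivially to the Lagrangian push-off of every $T_i$.*

*Proof.* Suppose there is, and scale $\eta$ to be integral. Choose a primitive loop $\gamma_i$ on each push-off with $\eta(\gamma_i)\ne0$. Choose a prime $p$ that divides neither $\eta$ nor any $\eta(\gamma_i)$. Let $\mu_i$ be the meridian of $T_i$, and choose integers $m_i$ with $\eta(\mu_i+m_i\gamma_i)\equiv0\pmod p$.

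Luttinger surgery [ADK] gives a symplectic manifold $M'$ in which the new meridians are $\mu_i+m_i\gamma_i$. It has the same $\chi$ and $\sigma$ as $M$. The class $c_1(M')$ vanishes away from the new core tori, which are Lagrangian, so $c_1(M')\cdot[\omega']=0$.

The reduction of $\eta$ mod $p$ extends over $M'$ and defines a connected $p$-fold cover $M''$. This cover has $(\chi+\sigma)/4=2p$, so $b^+(M'')\ge4p-1>3$. By Taubes [Ta], $b^+>1$ and $c_1\cdot[\omega]=0$ imply $c_1=0$. By Bauer [Ba] and Li [Li], a closed symplectic four-manifold with $c_1=0$ has $b^+\le3$. This is a contradiction. ∎

For a simple closed curve $\gamma\subset S_e$ avoiding the orbifold points, let $T_\gamma$ be its preimage in a slice. This is a Lagrangian torus, and the preimage of a parallel curve is its Lagrangian push-off.

**Proposition 5.** $H^0(B;\mathcal G)=0$ *and* $H^0(B;\mathcal R/\mathcal G)=0$.

*Proof.* Let $\xi$ be a nonzero section of either sheaf. We construct a class $\eta$ contradicting Lemma 4. Call an edge *live* if $\xi\ne0$ along it, and *dead* otherwise. Over a chamber, $\xi$ is a section of $\mathcal R$, and it is either zero or nonzero on every regular fibre.

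*Step 1: vertices.* Represent the germ of $\xi$ at $v$ by $\xi_v\in H^1(N_v)$. At an hh vertex, $\xi_v=\xi_1+\xi_2$ with $\xi_i\in H^1(V_i)^G$. For the sheaf $\mathcal R/\mathcal G$ there is a choice of representative. We take $\xi_i=0$ whenever $\xi_i$ vanishes on $\partial V_i$. At the other vertices we take $\xi_v=0$ whenever the germ is zero.

For either sheaf, $\xi_v$ then restricts to zero on the slices of dead edges. Consequently, if a circle component of $\partial_hC$ runs only along dead edges, then $\xi_v=0$ at every vertex it passes.

*Step 2: edges.* The classes at the two ends of $e$ differ on $P_e$ by an element of the stalk of $\mathcal G$, and they agree if $e$ is dead or if $\xi$ is a section of $\mathcal G$. Write the difference as a combination of classes dual to simple closed curves $\gamma\subset S_e$. Delete the tori $T_\gamma$, placed in distinct slices $P_e\times\{s\}$. The classes dual to the hypersurfaces $T_\gamma\times[s,1]$ then interpolate between the two ends.

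By Mayer–Vietoris, we obtain a class $\eta$ on the neighbourhood of $\pi^{-1}(\Delta)$, minus these tori, that restricts to each $\xi_v$. After adding a class pulled back from $\Delta$, we may assume $\eta=0$ over the subgraph spanned by the vertices with $\xi_v=0$.

*Step 3: chambers.* If $\xi=0$ on $C$, take the zero class on $\pi^{-1}(C)$. Otherwise delete one regular fibre. The punctured chamber has $H^2=0$, so by the Leray spectral sequence $\xi$ lifts to a class on its preimage.

In both cases this class differs from $\eta$, over each component of $\partial_hC$, by a class pulled back from that component. There is no discrepancy over an arc. Over a circle, delete one nearby regular fibre, and correct $\eta$ by a multiple of the class dual to the preimage of a short arc from that fibre to the circle. By Steps 1 and 2, no correction is needed if the circle runs only along dead edges. So we may place each of these fibres in its own slice over a live edge.

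Gluing gives a nonzero class $\eta$ on the complement of finitely many disjoint Lagrangian tori.

*Step 4: trading tori.* Suppose $\eta$ vanishes on the push-off of a deleted torus. By construction this torus is some $T_\gamma$ in a slice over a live edge $e$, and it is the only deleted torus in that slice. Since $\eta(c_e)=0$, the restriction of $\eta$ to the slice descends to $S_e\setminus\gamma$.

There is a simple closed curve $\delta\subset S_e\setminus\gamma$ with $\eta(\delta)\ne0$. For the sheaf $\mathcal R/\mathcal G$, take $\delta$ parallel to a boundary circle over which $\xi\ne0$. For $\mathcal G$, the curve $\gamma$ is boundary-parallel, and we take a curve detected by the nonzero stalk of $\xi$.

Band $\gamma$ and $\delta$ together to get a curve $\delta'$, so that the three curves bound a pair of pants. The preimage of the pair of pants is a three-manifold with boundary $T_\gamma\cup T_\delta\cup T_{\delta'}$. Its dual class is nonzero on the meridian of $T_\gamma$, and it vanishes on the outward push-offs of all three tori.

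Delete $T_\delta$ and $T_{\delta'}$, and subtract a multiple of this class from $\eta$ so that $\eta$ extends across $T_\gamma$. The new class is nonzero on the push-offs of both new tori, because $\eta(\delta')=\pm\eta(\delta)\ne0$. Its values on the other push-offs and on the pieces $N_v$ are unchanged.

After finitely many such trades, $\eta$ contradicts Lemma 4. ∎

*Proof of Theorem C.* Proposition 5 shows that $H^0(B;\mathcal R)=0$ and that $H^1(B;\mathcal G)$ injects into $H^1(B;\mathcal R)$. Since $\dim B=2$, the Leray spectral sequence gives three conclusions:

- $H^1(B)=0$, because it injects into $H^1(M)$;
- $H^2(B)$ injects into $H^2(M)$;
- $H^1(B;\mathcal R)=E_\infty^{1,1}$.

Theorem D now reads
$$1=b_2(B)+\tfrac12\dim H^1(B;\mathcal G)+\sum_vp_v .$$
So one of the three terms on the right is nonzero.

Suppose $b_2(B)\ne0$. The group $H^2(B)$ is spanned by the classes of points in chambers, and these pull back to the duals of regular fibres. Hence some regular fibre has nonzero homology class.

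Suppose $H^1(B;\mathcal G)\ne0$. This group is spanned by the images of the groups $H^1_c(e;\mathcal G)$, and so by classes associated with curves $\gamma\subset S_e$. Up to a nonzero factor, the image of such a class in $E_\infty^{1,1}$ is represented by the dual of $T_\gamma$. Hence some $T_\gamma$ has nonzero homology class.

Suppose some $p_v\ne0$. Then $H_2(N_v)$ contains a positive definite plane. This plane injects into $H_2(M)$, and its image lies in $\Lambda_\omega$ by (F3). ∎

The three cases parallel Kulikov's types III, II and I for degenerations of K3 surfaces.

**Both alternatives occur.** The almost toric K3 surfaces of [Sy] have base $S^2$, so their fibres are homologically essential.

For the second alternative, let $\zeta=e^{2\pi i/3}$ and $E=\mathbb C/\mathbb Z[\zeta]$, and let $\mathbb Z_3$ act on $E\times E$ by $(\zeta,\zeta^{-1})$. Choose an invariant Morse function $g$ on $E$ that equals a constant plus $|z|^2$ near each fixed point. The system $(g,g)$ descends to the quotient and is toric near its nine singular points. Resolve these points by small toric cuts. The result is a symplectic K3 surface with a stable nondegenerate fibration.

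Choose the areas of the two factors and of the eighteen exceptional spheres to be rationally independent. Then
$$\Lambda_\omega=(H_1E\otimes H_1E)^{\mathbb Z_3},$$
which is positive definite of rank two. A Lagrangian torus has square zero and lies in $\Lambda_\omega$, so every Lagrangian torus in this K3 surface is null-homologous. In particular this K3 surface has no almost toric fibration, since $\Delta=\emptyset$ would force the first case in the proof above.
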